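# Collisions on combs: questions of Krishnapur–Peres and Barlow–Peres–Sousi, and instability under quasi-isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnapur and Peres asked in 2004 whether two independent random walks collide only finitely often on the comb product of any two infinite recurrent graphs. We show that the answer is no. We also show that it is yes for a regular base when the teeth have volume growth exponent below 4/3, and that 4/3 is sharp. The same method gives a necessary and sufficient condition for infinitely many collisions on a comb with i.i.d. tooth lengths of arbitrary law. This completes the answer to a question of Barlow, Peres and Sousi. Finally, we show that the infinite collision property is not a quasi-isometry invariant of bounded-degree graphs.

## 1. Introduction

All graphs are connected and have bounded degree. Let $X,Y$ be independent discrete-time simple random walks started at the same vertex. A *collision* is a time $n$ with $X_n=Y_n$. A graph has the *infinite collision property* (ICP) if there are almost surely infinitely many collisions. It has the *finite collision property* (FCP) if there are almost surely finitely many. By the zero–one law of [2, Proposition 2.1], a recurrent graph has one of the two properties, and which one does not depend on the starting vertex.

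### 1.1 Comb products

For graphs $G,H$ and $v\in H$, the graph $\mathrm{Comb}_v(G,H)$ is obtained by gluing a copy of $H$, at $v$, to every vertex of $G$. Krishnapur and Peres [9] proved that it has the FCP when $G$ is infinite, recurrent and regular and $H$ is $\mathbb Z$ or $\mathbb Z^2$. The first question at the end of their paper is:

> Is it true for any two infinite recurrent graphs $G,H$ and any vertex $v\in H$ that $\mathrm{Comb}_v(G,H)$ has the finite collision property?

Their other questions were answered in [2] and [7]. To our knowledge this one has remained open. Let $V_H(r)$ be the number of vertices of $H$ within distance $r$ of $v$.

**Theorem 1.**

**(a)** There is an infinite recurrent rooted tree $(H,v)$ of maximum degree 3 such that $\mathrm{Comb}_v(G,H)$ has the ICP for every infinite recurrent vertex-transitive graph $G$.

**(b)** There is an infinite rooted subgraph $(H,v)$ of $\mathbb Z^2$ with $V_H(r)=O(r^{4/3})$ such that $\mathrm{Comb}_v(\mathbb Z,H)$ has the ICP.

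**(c)** If $H$ is infinite and $V_H(r)=O(r^{4/3}(\log r)^{-\beta})$ for some $\beta>1$, then $\mathrm{Comb}_v(G,H)$ has the FCP for every infinite regular graph $G$.

Corollary 5 below adds a necessary and sufficient condition for transitive $G$.

### 1.2 Random combs

Let $f(x)$, $x\in\mathbb Z$, be i.i.d. with values in $\{0,1,2,\dots\}\cup\{\infty\}$. We write $\mathbf P,\mathbf E$ for their law. The graph $\mathrm{Comb}(\mathbb Z,f)$ is $\mathbb Z$ with a path of length $f(x)$ attached at each $x$. Barlow, Peres and Sousi [2, Section 6] asked for which laws it has the ICP. The best previous results are as follows.

- The ICP holds if $\mathbf Ef(0)<\infty$ (Chen and Chen [4]).
- If $\mathbf P(f(0)>r)\sim Cr^{-\alpha}$, the ICP holds for $\alpha>1/3$ (De Ambroggio, Ng, Nitzschner and Scali [6]).
- The FCP holds for $\alpha<1/3$ (Koops [8]). By [6], a lower bound on the tail suffices here.

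These results do not cover the critical exponent or general laws. Put
$$m(r)=1+\mathbf E[f(0)\wedge r],\qquad \ell(r)=\mathbf E\log\big(2+f(0)\wedge r\big).$$

**Theorem 2.** For every law of $f(0)$, the graph $\mathrm{Comb}(\mathbb Z,f)$ almost surely has the ICP if
$$\sum_{r=1}^\infty \frac{\ell(r)}{m(r)^{3/2}}=\infty, \tag{1}$$
and almost surely has the FCP otherwise.

For example, if $\mathbf P(f(0)>r)\asymp r^{-1/3}(\log r)^{\beta}$, then the ICP holds exactly when $\beta\le 2/3$. In particular it holds at the critical exponent $\alpha=1/3$.

### 1.3 Instability

Sufficient conditions for the ICP on general graphs are given in [2] and [7]. As noted in [5], no convenient necessary and sufficient condition is known. The next theorem shows that no such condition can be invariant under quasi-isometries, in contrast with recurrence. We know of no earlier example of this kind.

**Theorem 3.** There is a recurrent graph $\Gamma$ of maximum degree 6 with the ICP such that replacing certain edges by paths of length 30 produces a graph $\Gamma'$ with the FCP.

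By the main theorem of [1], all three theorems also hold for constant-speed continuous-time walks.

### 1.4 Method

The starting point is an idea of Chen and Chen [4]. Collisions in a tooth come in bursts, of size about $h$ at height $h$. They therefore apply the second moment method to a count that is reweighted to account for the bursts.

We choose weights for which each burst has bounded expected weight. We then add a Cauchy–Schwarz step (Lemma 4), which bounds the second moment using only first moments of walks started on the base. Hilbert's inequality turns lower bounds on these first moments into electrical network estimates. No pointwise heat kernel lower bounds are needed, so the teeth can be irregular.

## 2. Preliminaries

Write $\Delta$ for the maximum degree, $\tau_x$ for the hitting time of $x$, and $p_n(x,y)=P_x(X_n=y)/\deg y$. Let $p^D_n$ be the corresponding kernel for the walk killed on leaving $D$. Let $\mathcal L$ be the combinatorial Laplacian, $\mathcal E$ its Dirichlet form and $R$ the effective resistance. Let $N$ be the total number of collisions and $N(U)$ the number that occur in $U$. Positive constants $c,C$ may change from line to line. Standard network facts can be found in [10].

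**Bursts.** Let $x\in D$, where $D$ is a proper subset and either $D$ is finite or the graph is recurrent. Then $\sum_np^D_n(x,x)=R(x,D^c)$, and
$$\sum_z\deg (z)\,p_n^D(x,z)^2=p^D_{2n}(x,x)\ge p^D_{2n+1}(x,x).$$
Hence
$$\tfrac12R(x,D^c)\le E_{x,x}[\text{number of collisions before either walk leaves }D]\le \Delta R(x,D^c). \tag{2}$$
Suppose each $z\in U$ lies in a finite set $D_z\subset U'$ with $R(z,D_z^c)\ge a$. As in [9], the strong Markov property at the first collision in $U$ gives
$$P(N(U)>0)\le 2\,EN(U')/a. \tag{3}$$

**Heat kernel bounds.** Put $\Sigma_n(x)=\sum_{i\le n}p_i(x,x)$. With $j=\lfloor n/2\rfloor$, Cauchy–Schwarz gives $p_n(x,y)^2\le p_{2j}(x,x)p_{2j}(y,y)$. Since $p_{2j}(x,x)$ is nonincreasing in $j$,
$$p_n(x,y)\le \frac{2}{n+1}\sqrt{\Sigma_n(x)\Sigma_n(y)}. \tag{4}$$
If every path from $z$ to $o$ passes through $x$, then symmetry and the strong Markov property give
$$p_n(o,z)=\sum_{i\le n}P_z(\tau_x=i)\,p_{n-i}(o,x). \tag{5}$$
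On an infinite bounded-degree graph, with loops allowed, we have the standard bound (see [12, Section 14])
$$p_n(x,x)\le C(n+1)^{-1/2}. \tag{6}$$

**Resolvents.** For $\lambda>0$ let $g_\lambda(x,y)=\sum_n(1+\lambda)^{-n-1}p_n(x,y)$. This is the kernel of $(\mathcal L+\lambda\deg)^{-1}$. Hilbert's inequality states that $\sum_{i,j\ge0}a_ia_j/(i+j+1)\le\pi\sum_i a_i^2$. For $\delta>0$ it gives
$$\int_\delta^\infty g_\lambda(x,y)^2\,d\lambda=\sum_{i,j}\frac{p_i(x,y)p_j(x,y)}{(i+j+1)(1+\delta)^{i+j+1}}\le\pi\sum_n(1+\delta)^{-2n}p_n(x,y)^2. \tag{7}$$

**Combs.** A *comb* is a base graph $G$ with a rooted graph $H_x$, the *tooth*, glued by its root to each $x\in G$. We regard $x$ as a vertex of $H_x$. Degrees are taken in the comb.

For $z\in H_x$ let $\psi_\lambda(z)=E_z(1+\lambda)^{-\tau_x}$. This function is the minimiser in
$$\kappa_x=\kappa_x(\lambda):=\min\Big\{\mathcal E_{H_x}(\phi)+\lambda\sum_{z\in H_x}\deg(z)\phi(z)^2:\ \phi(x)=1\Big\}, \tag{8}$$
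and it satisfies $(\mathcal L_{H_x}+\lambda\deg)\psi_\lambda=\kappa_x1_{\{x\}}$ on $H_x$. By (5) and the equation for $g_\lambda$, for $x,y\in G$ and $z\in H_x$,
$$g_\lambda(y,z)=g_\lambda(y,x)\psi_\lambda(z),\qquad g_\lambda(y,x)=(\mathcal L_G+\kappa)^{-1}(y,x). \tag{9}$$
So on the base, $g_\lambda$ is the Green function of the network $G$ in which each $x$ is joined to the ground by a conductance $\kappa_x$.

## 3. The weighted second moment

Consider a comb with a base vertex $o$. Fix $\delta>0$ and a weight function $w$ with values in $[0,1]$. Define
$$Z=\sum_{n\ge0}(1+\delta)^{-2n}w(X_n)1_{\{X_n=Y_n\}},\qquad K(y,z)=E_{y,z}Z.$$
Note that $Z\le N$. By (7) and (9),
$$K(o,o)\ge\frac1\pi\int_\delta^\infty\sum_{x\in G}g_\lambda(o,x)^2\sum_{z\in H_x}w(z)\psi_\lambda(z)^2\,d\lambda. \tag{10}$$
Let $\sigma$ be the first time $n\ge0$ at which at least one of the walks is on the base.

**Lemma 4.** Suppose $w$ is supported on $\bigcup_{x\in S}H_x$ for some $S\subset G$, and that

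1. $E_{z,z}\sum_{n<\sigma}w(X_n)1_{\{X_n=Y_n\}}\le A$ whenever $w(z)>0$;
2. $K(x,x)\le B$ for all $x\in S$.

Then $E_{o,o}Z^2\le2(2A+B)E_{o,o}Z$.

*Proof.* We may assume $w\not\equiv0$. Let $M=\sup_{y,z}K(y,z)$, which is finite because $\delta>0$. Stopping at the first collision in the support of $w$ shows that $M=\sup\{K(z,z):w(z)>0\}$.

We have
$$K(x,y)=\sum_{n,z}(1+\delta)^{-2n}w(z)P_x(X_n=z)P_y(X_n=z).$$
By Cauchy–Schwarz, $K(x,y)\le\sqrt{K(x,x)K(y,y)}\le\sqrt{BM}$ for $x\in S$ and every vertex $y$.

Start both walks at $z\in H_x$ with $w(z)>0$. Then $x\in S$, and at time $\sigma$ one of the walks is at $x$. The strong Markov property gives $K(z,z)\le A+\sqrt{BM}$. Hence $M\le A+(B+M)/2$, that is, $M\le2A+B$.

Finally, expand $Z^2$ and apply the Markov property at the earlier of the two times. This gives $EZ^2\le2M\,EZ$. ∎

By the Paley–Zygmund inequality, the hypotheses of Lemma 4 imply
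$$P_{o,o}\big(N\ge\tfrac12EZ\big)\ge\frac{EZ}{8(2A+B)}. \tag{11}$$

As a first application we obtain an exact criterion. It uses a last-collision decomposition, as in [7]. Let $e(z)=P_{z,z}(X_n\ne Y_n\text{ for all }1\le n<\sigma)$. This equals 1 on the base and otherwise depends only on the tooth.

**Corollary 5.** Let $G$ be recurrent and vertex-transitive, and let $H$ be recurrent. Then $\mathrm{Comb}_v(G,H)$ has the ICP if and only if $\sum_{n,z}P_o(X_n=z)^2e(z)=\infty$.

*Proof.* Call a collision at time $n$ *final* if no later collision occurs strictly before the first time $\ge n$ at which a walk is on the base. The series is the expected number of final collisions. By recurrence, infinitely many collisions entail infinitely many final ones. So convergence implies the FCP.

Suppose the series diverges, and take $w=e$. At most one final collision precedes $\sigma$, so we may take $A=1$. By transitivity we may take $B=K(o,o)=EZ$, which tends to infinity as $\delta\downarrow0$. Then (11) gives $P(N=\infty)\ge1/8$, and the zero–one law applies. ∎

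## 4. Proof of Theorem 1

### 4.1 A sufficient condition

Let $G$ be infinite, recurrent and vertex-transitive, and set $\gamma(t)=(\mathcal L_G+t)^{-1}(o,o)$. We use four properties of $\gamma$.

- $\gamma(t)\to\infty$ as $t\downarrow0$, by recurrence.
- $\gamma(t)\le Ct^{-1/2}$, by (6).
- $t\gamma(t)$ is nondecreasing, by the spectral theorem.
- $\sum_x(\mathcal L_G+t)^{-1}(o,x)^2=-\gamma'(t)$, and this is nonincreasing in $t$, again by the spectral theorem.

Call a finite set $F\subset H$ containing $v$ *sealed* if exactly one edge $u_0u_1$ leaves $F$, with $u_0\in F$, and this edge begins a path $u_0,u_1,\dots,u_{|F|}$ in which $u_1,\dots,u_{|F|}$ have degree 2. Put $R_F=\max_{h\in F}R_H(v,h)$.

**Proposition 6.** Let $H$ be recurrent. Suppose that, for some $C_0$, there are arbitrarily large sealed sets $F$ with $R_F\le C_0\gamma(1/|F|)$. Then $\mathrm{Comb}_v(G,H)$ has the ICP.

*Proof.* Take such a set with $V=|F|$ large. Let $w=1_{G\times F}$ and $\delta=V^{-2}$. All teeth have the same value $\kappa=\kappa(\lambda)$.

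In (8), use the function that equals 1 on $F$, decreases linearly to 0 along the path, and vanishes elsewhere. With $C_1=1+2\Delta$, this gives
$$\kappa\le V^{-1}+2\Delta\lambda V\le C_1\lambda V\qquad(\lambda\ge\delta).$$
Let $\lambda_1=(4C_1VR_F)^{-1}$. Since $R_F\le C\sqrt V$, we have $\lambda_1>\delta$ for large $V$. For $\lambda\in[\delta,\lambda_1]$ and $h\in F$,
$$(1-\psi_\lambda(h))^2\le R_H(v,h)\,\mathcal E_H(\psi_\lambda)\le R_F\kappa\le\tfrac14 .$$
So $\psi_\lambda\ge1/2$ on $F$. By (9) and (10),
$$K(o,o)\ge\frac V{4\pi}\int_\delta^{\lambda_1}-\gamma'(C_1\lambda V)\,d\lambda=\frac{\gamma(C_1/V)-\gamma(1/(4R_F))}{4\pi C_1}.$$
Here $\gamma(C_1/V)\ge\gamma(1/V)/C_1$, while $\gamma(1/(4R_F))\le C\sqrt{R_F}\le C\sqrt{\gamma(1/V)}$. Thus $K(o,o)\ge c\gamma(1/V)$ for large $V$.

By transitivity and (2), Lemma 4 applies with $B=K(o,o)$ and $A=\Delta R_F\le CB$. By (11), $P(N\ge c\gamma(1/V))\ge c$. Letting $V\to\infty$ gives $P(N=\infty)>0$, and the zero–one law completes the proof. ∎

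### 4.2 Proof of (a)

Start with the half-line $\{0,1,2,\dots\}$ and $v=0$. For each $k\ge1$, join the point $r_k$ by an edge to the root of a binary tree of depth $r_k$. Here $r_1=1$ and $r_{k+1}=r_k+|F_k|+1$, where $F_k$ consists of $\{0,\dots,r_k\}$ and the first $k$ binary trees.

The resulting tree $H$ has maximum degree 3. It is recurrent, being a half-line with finite graphs attached. Each $F_k$ is sealed, and $R_{F_k}\le2r_k+1\le C\log|F_k|$.

It remains to check that $\gamma(t)\ge c\log(1/t)$ for small $t$. A recurrent vertex-transitive graph has at most quadratic volume growth [12, Section 5]. Take $L=t^{-1/4}$ and $\phi(x)=\big(1-\log(1+d(o,x))/\log L\big)_+$. Summing over dyadic annuli gives
$$\gamma(t)^{-1}\le\mathcal E_G(\phi)+t\sum_x\phi(x)^2\le \frac C{\log L}+CtL^2\le\frac{C}{\log(1/t)}.$$
Proposition 6 now applies. ∎

### 4.3 Proof of (b)

Let $H$ be the subgraph of $\mathbb Z^2$ induced on $\{(x,y):x\ge0,\ 0\le y\le b(x)\}$, with $v=(0,0)$. Here $b(x)=\lfloor x^{1/3}\rfloor$ if $x\in[s_k,s_k^2]$ for some $k$, and $b(x)=0$ otherwise. We take $s_1=2$ and $s_{k+1}=s_k^2+|F_k|+1$, where $F_k=\{(x,y)\in H:x\le s_k^2\}$.

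Then $H$ is recurrent and $V_H(r)=O(r^{4/3})$. Each $F_k$ is sealed, and $|F_k|\asymp s_k^{8/3}$.

Let $s_k\le a\le a'\le\min(2a,s_k^2)$. Send a unit flow from $(a,0)$ up its column, then equally along the lowest $\lfloor a^{1/3}\rfloor+1$ rows, then down to $(a',0)$. Its energy is at most $2a^{1/3}+a^{2/3}$. The triangle inequality for resistance, applied over dyadic scales, gives
$$R_{F_k}\le s_k+C(s_k^2)^{2/3}+(s_k^2)^{1/3}\le C|F_k|^{1/2}.$$
For $G=\mathbb Z$ we have $\gamma(t)=(t^2+4t)^{-1/2}$, so Proposition 6 applies. ∎

### 4.4 Proof of (c)

Let $G$ be $d$-regular. We first show that every $F\subset H$ with $3\le V=|F|<\infty$ satisfies
$$EN(G\times F)\le C\sqrt{V\log V}. \tag{12}$$

As in [9], write the walk as $(U_{J_n},W_n)$. Here $W$ is the walk on $H$ with a loop of weight $d$ at $v$, $J_n$ counts its loop steps up to time $n$, and $U$ is an independent walk on $G$. The chain $W$ is reversible with respect to $\mu(h)=\deg(o,h)$.

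Let $\nu$ be the spectral measure at $o$ of the transition operator of $G$. Since $G$ is regular, independent copies $U,U'$ satisfy $P(U_i=U_j')=\int\theta^{i+j}\,\nu(d\theta)$. Setting $u_n^\theta(h)=E_v[\theta^{J_n};W_n=h]/\mu(h)$, we obtain
$$EN(G\times F)=\int\sum_n\sum_{h\in F}\mu(h)^2u_n^\theta(h)^2\,\nu(d\theta). \tag{13}$$
By (6), $\int\theta^{2n}d\nu\le Cn^{-1/2}$. Therefore $\nu\{1-|\theta|\le t\}\le C\sqrt t$.

Since $|u^\theta_n|\le u_n^{|\theta|}$, it suffices to bound the integrand for $\theta=1-\varepsilon\in[0,1)$. In that case $u_n=u_n^\theta$ is the heat kernel from $v$ of a reversible chain that is killed with probability $\varepsilon d/\mu(v)$ at each visit to $v$. Hence $\sum_nu_n(v)\le1/\varepsilon$, and
$$\sum_n\sum_h\mu(h)u_n(h)^2=\sum_nu_{2n}(v)\le1/\varepsilon.$$

Because $H$ is infinite, (6) also gives $u_n(v)\le C(n+1)^{-1/2}$. Splitting at $n=\varepsilon^{-2}$,
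$$\sum_nu_n(v)^2\le\sum_{n\le\varepsilon^{-2}}\frac C{n+1}+C\varepsilon\sum_nu_n(v)\le C\log(2/\varepsilon).$$
As in (5), the sequence $u_\cdot(h)$ is the convolution of $u_\cdot(v)$ with the law of $\tau_v$ from $h$. By Young's inequality, $\sum_nu_n(h)^2\le C\log(2/\varepsilon)$ for every $h$.

So the integrand in (13) is at most $C\min\{1/\varepsilon,\,V\log(2/\varepsilon)\}$, where $\varepsilon=1-|\theta|$. Sum over dyadic ranges of $\varepsilon$, using the first bound above $1/(V\log V)$ and the second below it. This proves (12).

Now let $F$ be the ball of radius $3r$ about $v$, so that $V=V_H(3r)$. If $r\le d(v,h)<2r$, then $D=\{h':d(h,h')<r\}$ lies in $F\setminus\{v\}$. The test function $(1-d(h,\cdot)/r)_+$ shows that $R(h,D^c)\ge r^2/(\Delta V)$. By (3) and (12), for $r\ge2$,
$$P\big(\text{a collision occurs at some }(x,h)\text{ with }r\le d(v,h)<2r\big)\le\frac{CV^{3/2}\sqrt{\log V}}{r^2}\le C(\log r)^{(1-3\beta)/2}.$$
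This is summable over $r=2^j$ because $\beta>1$. By Borel–Cantelli, all collisions almost surely lie in $G\times F$ for some finite ball $F$. By (12), each such set carries finitely many collisions. ∎

## 5. Proof of Theorem 2

In this section $r$ ranges over $\{1,2,4,\dots\}$, and all constants are absolute. Put
$$\rho=\rho(r)=\frac r{\sqrt{m(r)}},\qquad a(r)=\frac{r\,\ell(r)}{m(r)^{3/2}}=\frac{\rho^3\ell(r)}{r^2}.$$
Then $\sqrt{r/2}\le\rho\le r$. The functions $m$ and $\ell$ are nondecreasing, and they at most double when their argument doubles. So $a(2r)\le4a(r)$, and (1) is equivalent to $\sum_ra(r)=\infty$.

Write $(x,h)$ for the vertex at height $h$ in the tooth $H_x$. We use the weight
$$w_0(x,h)=\frac1{1+h}.$$

### 5.1 Estimates in one tooth

Let $\lambda\in[r^{-2},4r^{-2}]$ and define $\xi>0$ by $\cosh\xi=1+\lambda$, so that $\xi\asymp1/r$. Then
$$\psi_\lambda(x,h)=\frac{\cosh(\xi(f(x)-h))}{\cosh(\xi f(x))},$$
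read as $e^{-\xi h}$ if $f(x)=\infty$. Thus $e^{-\xi h}\le\psi_\lambda(x,h)\le2e^{-\xi h}$, which gives
$$\sum_{z\in H_x}w_0(z)\psi_\lambda(z)\asymp\sum_{z\in H_x}w_0(z)\psi_\lambda(z)^2\asymp\log(2+f(x)\wedge r). \tag{14}$$
Summing the equation for $\psi_\lambda$ over the tooth gives $\kappa_x=\lambda\sum_{z\in H_x}\deg(z)\psi_\lambda(z)\asymp r^{-2}(1+f(x)\wedge r)$. So the $\kappa_x$ are i.i.d. and
$$\kappa_x\le C/\rho,\qquad\mathbf E\kappa_x\asymp\rho^{-2}. \tag{15}$$

**Lemma 7.** Let $z=(x,h)$ with $h\ge1$. Then $P_z(\tau_x=n)\le C/n$ for $n\ge1$, and
$$\tfrac18\le E_{z,z}\sum_{n<\sigma}w_0(X_n)1_{\{X_n=Y_n\}}\le C.$$

*Proof.* Let $S_n$ be simple random walk on $\mathbb Z$ started at 0. It satisfies $P(S_n=j)\le C/|j|$ for $j\ne0$. Until time $\tau_x$, the height of $X$ is $h+S_n$ folded at $f(x)$, and $\tau_x$ is the exit time of $h+S_n$ from $(0,2f(x))$. By the hitting time theorem, $S$ first visits $j$ at time $n$ with probability $|j|P(S_n=j)/n\le C/n$. This proves the first claim.

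For the lower bound, apply (2) to the part of the tooth at heights $1,\dots,2h-1$. The resistance from $z$ to its complement is at least $h/2$, and $w_0\ge1/(2h)$ on it.

For the upper bound, let $D=H_x\setminus\{x\}$. By (2), collisions at heights at least $h/2$ contribute at most $(2/h)\Delta h$. For $z'=(x,k)$ with $1\le k<h/2$, folding gives $p_n^D(z,z')\le C/h$. Also $\sum_np_n^D(z,z')\le R(z',D^c)=k$. These heights therefore contribute at most $\sum_{k<h/2}(1+k)^{-1}\,Ck/h\le C$. ∎

### 5.2 The upper bound on the first moment

The sets $I_r=\{n:r^2\le n+1<4r^2\}$ partition the nonnegative integers.

**Lemma 8.** Almost surely,
$$\mathbf E\Big[\sum_{n\in I_r}\sum_zw_0(z)p_n(0,z)^2\ \Big|\ f(0)\Big]\le Ca(r).$$

*Proof.* Let $g=g_\lambda$ with $\lambda=r^{-2}$, so that $\sum_{n<4r^2}p_n(y,z)\le e^4g(y,z)$.

Take $z\in H_x$ and $n\in I_r$, and use (5). Bound the terms with $i\le n/2$ by (4). For $i>n/2$ use $P_z(\tau_x=i)\le Cr^{-2}$ and $g(0,x)\le\sqrt{g(0,0)g(x,x)}$. This yields
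$$p_n(0,z)\le Cr^{-2}\sqrt{g(0,0)g(x,x)}.$$
Apply this to one factor of $p_n(0,z)^2$ and sum the other factor over $n$. By (9) and (14),
$$\sum_{n\in I_r}\sum_{z\in H_x}w_0(z)p_n(0,z)^2\le Cr^{-2}\sqrt{g(0,0)g(x,x)}\;g(0,x)\log(2+f(x)\wedge r). \tag{16}$$

We claim that
$$\mathbf E\Big[\sqrt{g(0,0)g(x,x)}\,g(0,x)\ \Big|\ f(0),f(x)\Big]\le C\rho^2e^{-c|x|/\rho}. \tag{17}$$
By symmetry assume $x\ge0$, and let $b=\lceil\rho\rceil$. By (15), the sum of $\kappa_y$ over $b$ consecutive sites has mean $\asymp1/\rho$ and variance at most $C/\rho^2$. By Paley–Zygmund, the sum is at least $c_1/\rho$ with probability at least $c_2$. Call an interval of $b$ sites *heavy* when this happens.

Tile $(-\infty,-1]$ by intervals of $b$ sites, and let the $J_-$-th be the heavy interval nearest to 0. Send a unit flow from 0 to that interval, and let it pass to the ground there in proportion to $\kappa$. Thomson's principle gives
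$$g(0,0)\le J_-b+\rho/c_1\le C\rho J_-.$$
Tiling $[x+1,\infty)$ gives $g(x,x)\le C\rho J_+$ in the same way. Both $J_-$ and $J_+$ have geometric tails.

Next, $u(y)=g(0,y)$ is positive and bounded, and $u(y-1)-2u(y)+u(y+1)=\kappa_yu(y)$ for $y\ge1$. So $u$ is convex and nonincreasing on $y\ge0$, and
$$u(y-1)-u(y)\ge\sum_{y'\ge y}\kappa_{y'}u(y')\qquad(y\ge1).$$
Suppose $s\ge0$ and $(s+b,s+2b]$ is heavy. Summing over $y\in(s,s+b]$ gives $u(s)\ge(1+c_1)u(s+2b)$. Hence $g(0,x)\le(1+c_1)^{-J}g(0,0)$, where $J$ counts the heavy intervals among $((2j-1)b,2jb]$ with $j\ge1$ and $2jb<x$.

The variables $J_-,J_+,J$ are independent of each other and of $f(0),f(x)$. Moreover $\mathbf E(1+c_1)^{-J}\le Ce^{-cx/\rho}$. This proves (17).

By (16) and (17), the teeth with $x\ne0$ contribute at most $Cr^{-2}\rho^3\ell(r)=Ca(r)$. The tooth at 0 contributes at most $Cr^{-2}\rho^2\log(2+r)$. This is also at most $Ca(r)$, because $\rho\ge\sqrt{r/2}$ and $\ell(r)\ge\log2$. ∎

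### 5.3 The convergent case

Suppose $\sum_ra(r)<\infty$. By Lemma 8, $\sum_{n,z}w_0(z)P_0(X_n=z)^2<\infty$ for almost every $f$. By Lemma 7, and since $w_0=1$ on the base, the expected total weight of the collisions from any given collision onwards is at least $1/8$. Therefore
$$P_{0,0}(\text{a collision occurs at some time}\ge T)\le8\sum_{n\ge T}\sum_zw_0(z)P_0(X_n=z)^2\longrightarrow0$$
as $T\to\infty$. This is the FCP.

### 5.4 The divergent case

Suppose $\sum_ra(r)=\infty$. Fix a dyadic $r_*$, and put $\delta=r_*^{-2}$ and $T=\sum_{r\le r_*}a(r)$. Let $K_0$ be the kernel $K$ for the weight $w_0$. Lemma 8 and the bound $a(2^jr_*)\le4^ja(r_*)$ give
$$\mathbf E[K_0(0,0)\mid f(0)]\le C\sum_r(1+\delta)^{-2(r^2-1)}a(r)\le C_2T.$$
Let $S=\{x\in\mathbb Z:K_0(x,x)\le4C_2T\}$. By Markov's inequality, $\mathbf P(0\in S\mid f(0))\ge3/4$.

Let $w=w_0$ on the teeth rooted in $S$ and $w=0$ elsewhere, and let $Z$ be the corresponding weighted count. For every $f$, Lemma 4 applies with $A=C$ (by Lemma 7) and $B=4C_2T$. Since $T\ge a(1)\ge c$,
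$$\mathbf EE_{0,0}Z^2\le CT\;\mathbf EE_{0,0}Z. \tag{18}$$

For the first moment, take expectations in (10) and shift the environment by $x$ in the $x$-th term:
$$\mathbf EE_{0,0}Z\ge\frac1\pi\int_\delta^\infty\mathbf E\Big[1_{\{0\in S\}}\sum_{z\in H_0}w_0(z)\psi_\lambda(z)^2\sum_{y\in\mathbb Z}g_\lambda(0,y)^2\Big]d\lambda. \tag{19}$$
Fix $r\le r_*$ and $\lambda\in[r^{-2},4r^{-2}]$, and let $b=\lceil\rho\rceil$. The test function $(1-|y|/b)_+$ gives
$$g_\lambda(0,0)^{-1}\le\frac2b+\sum_{|y|<b}\kappa_y.$$
By (15), the right side has conditional mean at most $C/\rho$ given $f(0)$. So $g_\lambda(0,0)\ge c\rho$ with conditional probability at least $3/4$.

A unit current carries at most 1 across any edge. Hence $g_\lambda(0,y)\ge g_\lambda(0,0)-|y|$, which implies $\sum_yg_\lambda(0,y)^2\ge g_\lambda(0,0)^3/8$.

Thus, given $f(0)$, with probability at least $1/2$ we have both $0\in S$ and $\sum_yg_\lambda(0,y)^2\ge c\rho^3$. By (14), the integrand in (19) is at least $c\rho^3\ell(r)$. The intervals $[r^{-2},4r^{-2}]$ have disjoint interiors and lie in $[\delta,\infty)$. Integrating over them gives $\mathbf EE_{0,0}Z\ge cT$.

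Combine this with (18) and apply Paley–Zygmund under the averaged law. We get $\mathbf EP_{0,0}(N\ge cT)\ge c$. Letting $r_*\to\infty$ gives $\mathbf EP_{0,0}(N=\infty)>0$. By the zero–one law, the set of $f$ for which the ICP holds has positive probability. This set is shift invariant, so it has probability 1. ∎

**Remark.** The factor $\ell$ is bounded when $\mathbf E\log(2+f(0))<\infty$, but it cannot be dropped in general. Put $q_1=1/10$, $h_k=\lceil e^{k^2/q_k}\rceil$ and $q_{k+1}=k^2(q_kh_k)^{-1/2}$. Let $f(0)=h_k$ with probability $q_k$, and $f(0)=0$ otherwise. For integers $n\in[h_k,h_{k+1})$ we have $m(n)\asymp q_kh_k+q_{k+1}n$ and $\ell(n)\ge k^2$. The sum of $m(n)^{-3/2}$ over this range is $\asymp k^{-2}$. So $\sum_n m(n)^{-3/2}<\infty$, although (1) holds.

## 6. Proof of Theorem 3

A bounded distortion of a graph can change hitting probabilities by unbounded factors. The same phenomenon underlies the instability of the Liouville property, due to Lyons [11] and Benjamini [3]. We use it to turn a collision probability of at least $c/k$ at stage $k$ into one of at most $C/k^2$.

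### 6.1 Construction

Let $\mathbb T$ be the rooted tree in which vertices at depths $1,2,4,8,\dots$ have three children and all other vertices have one. It has $O(r^3)$ vertices at depth at most $r$. Its resistance from the root to infinity is $1+\sum_{j\ge0}2^j3^{-j-1}=2$. Let $\mathbb T_M$ be its truncation at depth $M$.

The graph $\Gamma$ consists of a half-line $o=x_1,x_2,\dots$ with a finite graph $F_k\ni x_k$ attached at each $x_k$. The graph $F_k$ has three parts:

- an *arm*, which is a path $x_k=x_{k,0},x_{k,1},\dots,x_{k,D_k}=b_k$ of length $D_k=\lfloor\log_{16}k\rfloor$;
- a copy of $\mathbb T_{M_k}$ glued by its root to each $x_{k,i}$, $0\le i\le D_k$;
- a cube $Q_k=\{0,\dots,n_k\}^3$, whose corner $q_k=(0,0,0)$ is joined to $b_k$ by one edge.

The graph $\Gamma'$ is obtained by replacing each arm edge by a path of length 30. Both graphs are recurrent and bipartite, with degrees at most 6.

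Choose the parameters in the order $n_1,M_1,n_2,M_2,\dots$. The law of $\tau_{x_k}$ from $o$ depends only on $F_1,\dots,F_{k-1}$. Choose $n_k\ge2$ so that, in $\Gamma$,
$$P_o(\tau_{x_k}>n_k)\le2^{-k}. \tag{20}$$
Then set $M_k=(2^kW_k)^4$, where $W_k$ is the number of vertices of $F_1\cup\dots\cup F_{k-1}\cup Q_k$ in $\Gamma'$. The sequence $M_k$ is increasing.

### 6.2 $\Gamma$ has the ICP

As in [4], we use a second moment bound at each stage and then the conditional Borel–Cantelli lemma.

Write $Q=Q_k$ and $q=q_k$. Consider two walks that start from $q$ at times differing by an even number $t\le n_k$, each killed on leaving $Q$. Let $N'$ be their number of collisions. Odd return probabilities vanish and $R(q,Q^c)=1$, so
$$EN'\ge\sum_np^Q_{2n+t}(q,q)=1-\sum_{j<t}p_j^Q(q,q).$$
The last sum is unchanged if the cube is replaced by the infinite octant. It is therefore at most $1/(1+c_0)$, where $c_0>0$ is the conductance from the corner of the octant to infinity. Thus $EN'\ge c$.

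Effective resistances between vertices of a three-dimensional cube are bounded uniformly in its size [10, Chapter 2]. By (2) and the Markov property, $E(N')^2\le C\,EN'$. Hence $P(N'>0)\ge c$.

Let $\mathcal F_k$ be generated by the two walks, each stopped at its own first visit to $x_k$. Let $E_k$ be the following event: after that visit each walk goes straight along the arm into $Q_k$, and the walks collide during these stays in $Q_k$. Then $E_k\in\mathcal F_{k+1}$.

Both walks go straight to $q_k$ with probability at least $16^{-D_k-1}\ge1/(16k)$. Their hitting times of $x_k$ differ by an even number, since $\Gamma$ is bipartite. By (20), almost surely the difference is at most $n_k$ for all large $k$. So almost surely $P(E_k\mid\mathcal F_k)\ge c/k$ for all large $k$. By Lévy's conditional Borel–Cantelli lemma, infinitely many $E_k$ occur.

### 6.3 $\Gamma'$ has the FCP

Write $|z|=d(o,z)$. Consider a copy of $\mathbb T_{M_j}$, and a walk started outside it or at its root. The law of the first $M_j$ steps is unchanged if that copy is replaced by $\mathbb T$. In the modified graph, the diagonal Green function is the resistance to infinity. Therefore, for such a starting point $z$,
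$$\Sigma_{M_j}(z)\le d(z,\text{root of the copy})+2. \tag{21}$$
For $z\in F_k$, use the copy at $x_j$ with $j=\max\{k+1,\lceil\log_2(n+1)\rceil\}$. Since $M_j\ge2^j$ and $k\le|z|+1$, this gives $\Sigma_n(z)\le C(1+|z|)\log(n+2)$. By (4),
$$\sum_{n>T}p_n(o,z)^2\le C(1+|z|)T^{-1/2}\qquad(T\ge1). \tag{22}$$
In particular, each $F_k$ almost surely carries finitely many collisions. It suffices to prove that $\sum_kP(N(F_k)>0)<\infty$. We split $F_k$ into three parts.

**Tree vertices at depth at least $k^3$.** By (21), the expected number of all collisions up to time $M_{k+1}/2$ is at most $\Delta\Sigma_{M_{k+1}}(o)\le Ck$. By (22), the expected number of later collisions in $F_k$ is at most $CW_{k+1}^2M_{k+1}^{-1/2}\le C$. So $EN(F_k)\le Ck$.

In a tree, the resistance from a vertex to the root equals its depth. By (3), a collision occurs in this part with probability at most $Ck/k^3=Ck^{-2}$.

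**The arm and the remaining tree vertices.** This part has at most $Ck^{10}$ vertices, all with $|z|\le Ck^3$. Let $j=\lceil k/2\rceil$. By (22), the expected number of collisions in it after time $M_j$ is at most $Ck^{13}2^{-j/2}$.

Up to time $M_j$ we may treat the trees at $x_j,\dots,x_{k-1}$ as infinite. At its first visit to each of these vertices, the walk enters the tree and never returns with probability at least $1/8$. Hence $P_o(\tau_{x_k}\le M_j)\le(7/8)^{k-j}$. This also bounds the probability of a collision in $F_k$ by time $M_j$. Both bounds are summable in $k$.

**The cube.** Write $Q=Q_k$, $q=q_k$ and $b=b_k$. For $z\in Q$ let $\alpha_z(i)=P_z(\tau_b=i)$, which equals $p^Q_{i-1}(z,q)$ for $i\ge1$. Then
$$\|\alpha_z\|_1\le1,\qquad\sum_{z\in Q}\|\alpha_z\|_2^2\le\sum_np^Q_{2n}(q,q)\le1.$$
Write $p_n(o,b)=\beta_n'+\beta_n''$, with $\beta'$ supported on $n\le M_k$ and $\beta''$ on $n>M_k$. By (5) and Young's inequality,
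$$\sum_{z\in Q}\sum_np_n(o,z)^2=\sum_{z\in Q}\|\alpha_z*(\beta'+\beta'')\|_2^2\le2\|\beta'\|_1^2+2|Q|\,\|\beta''\|_2^2.$$
By (22), the last term is at most $CkW_kM_k^{-1/2}\le Ck4^{-k}$.

To bound $\|\beta'\|_1$, treat the trees of $F_k$ as infinite. At $x_{k,i}$, the path to $x_{k,i+1}$ has conductance $1/30$, and the tree has conductance $1/2$ to infinity. So from $x_{k,i}$ the walk ever reaches $x_{k,i+1}$ with probability at most
$$\frac{1/30}{1/30+1/2}=\frac1{16}.$$
Using (21),
$$\|\beta'\|_1\le P_o(\tau_b\le M_k)\,\Sigma_{M_k}(b)\le2\cdot16^{-D_k}\le32/k.$$
Thus $EN(Q_k)\le Ck^{-2}$.

All three contributions are summable, so $\Gamma'$ has the FCP. ∎
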